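\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\CA}{\mathcal{A}}
\newcommand{\CD}{\mathcal{D}}
\newcommand{\CE}{\mathcal{E}}
\newcommand{\CL}{\mathcal{L}}
\newcommand{\one}{\boldsymbol{1}}

\title{Covers of subshifts and the Liouville property}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Matte Bon showed that the topological full group of a subshift of complexity $o(n^2/\log^2 n)$ has the Liouville property, and asked how slowly the complexity can grow if this property fails. We answer this up to logarithmic factors: it fails for minimal subshifts of complexity $O(n^2(\log n)^{1+\varepsilon})$. The examples come from a lower bound on random walk entropy that holds for every infinite minimal subshift and is read off from its cover by shifts of finite type. In particular, if the least period in the $n$-th term of the cover is $q(n)$ and $\sum n/q(n)<\infty$, then every symmetric, finitely supported, generating measure on the commutator subgroup of the full group has nontrivial Poisson boundary. Below the quadratic threshold, the same bound gives the exponent of entropy growth.
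\end{abstract}

\maketitle

\section{The Liouville property}

A probability measure $\nu$ on a countable group is {\em Liouville} if all bounded $\nu$-harmonic functions are constant on the subgroup generated by its support. A group has the {\em Liouville property} if this holds for every symmetric, finitely supported measure. We study this property for the topological full group $[[X]]$ of an infinite minimal subshift $(X,\sigma)$. The commutator subgroup $[[X]]'$ is simple and finitely generated by work of Matui~\cite{matui}, and amenable by work of Juschenko and Monod~\cite{JM}.

Matte Bon~\cite{MB} showed that $[[X]]$ has the Liouville property whenever the complexity satisfies $P_X(n)=o(n^2/\log^2n)$. He also posed a question~\cite[Section 1.2]{MB}: how slowly can the complexity of a subshift grow if its full group is not Liouville? The examples recorded there come from a construction of van Douwen~\cite{vD}. They have positive entropy, and they fail to be Liouville because they contain free groups, which cannot happen for a minimal subshift. We are not aware of any earlier minimal subshift whose full group was shown not to be Liouville.

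We show that the critical exponent is $2$, and that it is already attained by minimal subshifts. Define a {\em step measure} to be a symmetric, finitely supported probability measure whose support generates $[[X]]'$.

\begin{theorem}\label{th:threshold}
For every $\varepsilon>0$, there is a minimal subshift $X$ with
\[
P_X(n)=O\bigl(n^2(\log n)^{1+\varepsilon}\bigr)
\]
such that no step measure on $[[X]]'$ is Liouville.
\end{theorem}

We state our bounds in terms of the {\em SFT cover} $\{X_n\}_{n\in\N}$ of $X$, studied by Coles, Cyr, Kra, and Pavlov~\cite{CCKP}. A symmetry of $X$ given by a local rule extends to all but finitely many terms of the cover, and so it can be tested on measures and periodic points that lie outside $X$. They combine this with an inequality of Kadyrov~\cite{kadyrov}, by which a small drop in entropy forces two measures to be close, and they obtain characteristic measures when the entropies or the periodic points of the cover stabilize. Our argument resembles this mechanism run in the opposite direction, for the convolution powers of a step measure. We use a measure on a term of the cover to distinguish the law of the walk from its translates, and we conclude that the entropy increments of the walk cannot be small.

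The general inequality is Theorem~\ref{th:main}. It has a consequence that only involves periodic points. Let $q_X(n)$ denote the least period of a periodic point of $X_n$.

\begin{theorem}\label{th:periodic}
If $X$ is an infinite minimal subshift and $\sum_{n}n/q_X(n)<\infty$, then no step measure on $[[X]]'$ is Liouville.
\end{theorem}

Below the threshold, the inequality matches the upper bound in~\cite{MB} up to logarithms. Write $H_t$ for the Shannon entropy of $\nu^{*t}$.

\begin{theorem}\label{th:exponent}
Let $1\leq\alpha<2$, and let $X$ be a minimal subshift for which $q_X(n)$ and $P_X(n)$ are both comparable to $n^\alpha$. For every step measure there are $c,C>0$ such that
\[
c\,t^{\alpha/2}\leq H_t\leq C\,t^{\alpha/2}(\log t)^{1+\alpha/2}\qquad\text{for all }t\geq2.
\]
Such subshifts exist for every $\alpha\in[1,2)$.
\end{theorem}

In Section~\ref{sec:sturmian}, we show that the Liouville property also fails for a product of three suitable Sturmian shifts. We do not decide what happens between $n^2/\log^2n$ and $n^2(\log n)^{1+\varepsilon}$, and we do not claim that our sufficient conditions are necessary. Matte Bon asks the same question about free subgroups and about amenability, and we do not address those parts.

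Several of our tools are borrowed. The comparison of entropy increments with the variance of a harmonic function is due to Erschler and Karlsson~\cite{EK} and to Benjamini, Duminil-Copin, Kozma, and Yadin~\cite{BDKY}. Ozawa~\cite{ozawa} applies it to harmonic cocycles, which he studies through the tensor square of the representation. The harmonic coordinate in Section~\ref{sec:harmonic} is the usual corrector for a reversible walk~\cite{KVar}, and Section~\ref{sec:two-point} uses comparison along paths as in~\cite{DS}. For groups acting on rooted trees, related results on the two sides of a threshold appear in~\cite{AV,MBNZ}. The new ingredient is Proposition~\ref{prop:two-point}, which estimates the cost of moving one point of a subshift while holding another fixed.

\section{Notation and background}

\subsection{Subshifts and their covers}
Let $\CA$ be a finite alphabet and let $(\sigma x)(i)=x(i+1)$ be the shift on $\CA^\Z$. For a subshift $X\subseteq\CA^\Z$, we write $\CL_n(X)$ for its set of words of length $n$ and $P_X(n)=|\CL_n(X)|$ for its {\em complexity}. We write $x[i,j]$ for the word $x(i)\dots x(j)$, and $[w]$ for the cylinder set of a word $w$ placed at the origin.

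The $n$-th term $X_n$ of the {\em SFT cover} consists of the sequences all of whose subwords of length $n$ lie in $\CL_n(X)$. Thus $X_n\supseteq X_{n+1}\supseteq X$. If a statement about a point only involves a block of at most $n$ consecutive coordinates and it holds throughout $X$, then it holds throughout $X_n$. The same is true for statements about pairs of points.

For a $\sigma$-invariant probability measure $\mu$ on $\CA^\Z$, set
\begin{equation}\label{eq:energy}
\kappa_\mu(\ell)=\sum_{w\in\CA^\ell}\mu([w])^2\qquad\text{and}\qquad\CE_\mu(p)=\sum_{\ell=1}^p\ell\,\kappa_\mu(\ell).
\end{equation}
The number $\kappa_\mu(\ell)$ is the probability that two independent points agree on $[0,\ell-1]$, and so it is nonincreasing in $\ell$. It follows that
\begin{equation}\label{eq:easy}
p^2\kappa_\mu(p)\leq2\CE_\mu(p)\qquad\text{and}\qquad\CE_\mu(p)\geq\kappa_\mu(1)\geq1/|\CA|.
\end{equation}

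\subsection{The topological full group}
From now on, $X$ is an infinite minimal subshift. The group $[[X]]$ consists of the homeomorphisms of $X$ of the form $gx=\sigma^{k_g(x)}x$ with $k_g\colon X\to\Z$ continuous. As $X$ has no periodic points, the {\em cocycle} $k_g$ is determined by $g$, and $k_{hg}=k_h\circ g+k_g$.

\begin{lemma}\label{lem:prescribe}
Let $x_1,\dots,x_d\in X$ be distinct, and let $m_1,\dots,m_d\in\Z$ be such that the points $\sigma^{m_i}x_i$ are distinct. Then some $h\in[[X]]'$ satisfies $k_h(x_i)=m_i$ for all $i$.
\end{lemma}

\begin{proof}
In each orbit containing one of the $x_i$, choose a point $y$ and a finite interval $I_y\subset\Z$ such that $\{\sigma^jy\colon j\in I_y\}$ contains those $x_i$ and $\sigma^{m_i}x_i$ that lie in the orbit, along with two further points. The assignment $x_i\mapsto\sigma^{m_i}x_i$ extends to an even permutation of each $I_y$. Choose clopen neighborhoods $V_y$ of the points $y$ such that all of the sets $\sigma^jV_y$ with $j\in I_y$ are disjoint. Permuting these sets defines a homomorphism $\prod_y\mathrm{Sym}(I_y)\to[[X]]$, which carries even permutations into $[[X]]'$.
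\end{proof}

Fix a step measure $\nu$ with support $S$. Choose $R\geq1$ such that for all $s\in S$ we have $|k_s|\leq R$ and $k_s(x)$ only depends on $x[-R,R]$. The same rules define $k_s$ and the map $sx=\sigma^{k_s(x)}x$ on $X_n$ for $n\geq2R+1$. A word $h=s_t\cdots s_1$ in the elements of $S$ then acts on $X_n$, with cocycle
\[
k_h=\sum_{j=1}^tk_{s_j}\circ(s_{j-1}\cdots s_1).
\]
Given $x\in X_n$ and $i\in\Z$, we write $s\cdot i=i+k_s(\sigma^ix)$, suppressing the dependence on $x$.

Since $X$ has no fixed point, we can choose $r\geq1$ such that $X$ contains no constant word of length $r+1$. Call a pair $(x,x')$ {\em separated} if
\[
x[0,r]\neq x'[0,r]\qquad\text{and}\qquad x[1,r+1]\neq x'[0,r].
\]
The next lemma collects what we need to know about the action on the cover.

\begin{lemma}\label{lem:cover}
There exist $n_0>r$ and a finite set $F$ of words in $S$ such that the following hold for all $n\geq n_0$.
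\begin{enumerate}[label=(\roman*)]
\item\label{it:inverse} For $s\in S$, we have $k_{s^{-1}}\circ s=-k_s$ on $X_n$. In particular, $s$ is a homeomorphism of $X_n$ preserving every $\sigma$-invariant measure.
\item\label{it:determined} If $n\geq2Rt+1$, then two words of length $t$ with the same product in $[[X]]$ have the same cocycle on $X_n$.
\item\label{it:flux} For $s\in S$ and $x\in X_n$, we have $|\{i\leq0\colon s\cdot i>0\}|=|\{i>0\colon s\cdot i\leq0\}|$.
\item\label{it:together} For all $x,x'\in X_n$, some $h\in F$ satisfies $k_h(x)=k_h(x')=1$.
\item\label{it:apart} For every separated pair in $X_n\times X_n$, some $h\in F$ satisfies $k_h(x)=1$ and $k_h(x')=0$.
\end{enumerate}
\end{lemma}

\begin{proof}
The cocycle of a word of length $t$ only depends on $x[-Rt,Rt]$, which gives~\ref{it:determined}. Once $F$ is fixed, each of the other statements involves boundedly many coordinates. Thus it suffices to verify them on $X$.

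Part~\ref{it:inverse} is the cocycle identity. For~\ref{it:flux}, the group $[[X]]$ acts on the orbit of $x$, identified with $\Z$, by permutations of bounded displacement. With $I=(-\infty,0]$, the map $g\mapsto|gI\setminus I|-|I\setminus gI|$ is a homomorphism to $\Z$, and so it vanishes on $[[X]]'$.

For each pair in~\ref{it:together} or~\ref{it:apart}, Lemma~\ref{lem:prescribe} gives a suitable element of $[[X]]'$. In~\ref{it:together} we apply it to a single point if $x=x'$, and in~\ref{it:apart} we use that $x\neq x'$ and $\sigma x\neq x'$. This element works for all nearby pairs. Since $X\times X$ and its set of separated pairs are compact, finitely many elements suffice, and we write each of them as a word in $S$.
\end{proof}

\subsection{Random walks and entropy}
Let $s_1,s_2,\dots$ be independent with law $\nu$, and set $g_t=s_t\cdots s_1$, with $g_0$ the identity. Let $H_t$ be the entropy of $g_t$ as an element of $[[X]]$, using natural logarithms. By the criterion of Kaimanovich and Vershik~\cite{KV} and Derriennic~\cite{derriennic}, the measure $\nu$ is Liouville if and only if $H_t/t\to0$. The upper bound we use is the following.

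\begin{theorem}[{Matte Bon~\cite[Theorem 1.2]{MB}}]\label{th:MB}
If $P_X(n)=o(n^2/\log^2n)$, then every symmetric, finitely supported measure on $[[X]]$ is Liouville, and there is $C>0$ such that $H_t\leq C\,P_X(\lceil C\sqrt{t\log t}\,\rceil)\log t$ for all $t\geq2$.
\end{theorem}

The next lemma is a form of the inequality in~\cite{EK,BDKY}. It plays the role that Kadyrov's inequality plays in~\cite{CCKP}.

\begin{lemma}\label{lem:information}
Let $D$ be a function of $s_1$ with $\E D=0$ and $|D|\leq K$, and let $Z$ be a function of $g_t$. Then
\[
(\E[DZ])^2\leq4K^2\,\E[Z^2]\,(H_t-H_{t-1}).
\]
\end{lemma}

\begin{proof}
Let $\lambda$ be the joint law of $(s_1,g_t)$ and let $\lambda'$ be the product of its marginals. The conditional entropy of $g_t$ given $s_1$ is $H_{t-1}$, and so $\sum\lambda\log(\lambda/\lambda')=H_t-H_{t-1}$. By Jensen's inequality,
\[
\sum\bigl(\sqrt\lambda-\sqrt{\lambda'}\bigr)^2=2-2\sum\sqrt{\lambda\lambda'}\leq-2\log\sum\sqrt{\lambda\lambda'}\leq H_t-H_{t-1}.
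\]
Since $\E D=0$, we have $\E[DZ]=\sum(\lambda-\lambda')DZ$. By Cauchy--Schwarz, its square is at most $(H_t-H_{t-1})\sum2(\lambda+\lambda')D^2Z^2$. The last sum is at most $4K^2\E[Z^2]$.
\end{proof}

\section{Entropy growth from measures on the cover}

\subsection{The main inequality}
We bound the entropy increments from below in terms of the quantity defined in~\eqref{eq:energy}.

\begin{theorem}\label{th:main}
Let $X$ be an infinite minimal subshift and let $\nu$ be a step measure on $[[X]]'$. There exist $c>0$ and $N\in\N$ such that for every $t\geq1$ and every ergodic measure $\mu$ on $X_{Nt}$,
\[
H_t-H_{t-1}\geq\frac{c}{\CE_\mu(\lceil\sqrt t\,\rceil)}.
\]
In particular, if $X$ has an ergodic measure with $\sum_\ell\ell\,\kappa_\mu(\ell)<\infty$, then no step measure is Liouville.
\end{theorem}

The proof measures how far $g_t$ moves each point along its orbit, and averages this displacement against a test function. For a single point, the displacement has variance of order $t$. However, the contributions of different points cancel unless the points agree on a long block, and the average has variance at most a multiple of $\CE_\mu(\lceil\sqrt t\,\rceil)$. It therefore retains information about the first step.

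For the rest of this section, we fix $n\geq n_0$ and an ergodic measure $\mu$ on $X_n$. The letters $c$ and $C$ denote positive constants that may change from line to line. They depend only on $X$ and $\nu$, and never on $n$, $\mu$, or $t$. All functions are real valued.

\subsection{A harmonic coordinate}\label{sec:harmonic}
We start by changing the way distance is measured along an orbit, so that the displacement becomes a martingale. Given $\rho\in L^2(\mu)$ and $x\in X_n$, define $\theta_x\colon\Z\to\mathbb{R}$ by
\[
\theta_x(0)=0\qquad\text{and}\qquad\theta_x(i+1)-\theta_x(i)=\rho(\sigma^ix).
\]
For a word $h$ in $S$, set $b_h(x)=\theta_x(k_h(x))$. Then $b_{hg}=b_h\circ g+b_g$, and $b_{s^{-1}}\circ s=-b_s$ for $s\in S$.

\begin{proposition}\label{prop:harmonic}
The function $\rho$ can be chosen such that
\begin{enumerate}[label=(\alph*)]
\item\label{it:mean} $\sum_{s\in S}\nu(s)b_s=0$ almost everywhere;
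\item\label{it:size} $\|b_s\|_\infty\leq C$ for all $s\in S$, and $\|b_s\|_2\geq c$ for some $s\in S$;
\item\label{it:cobdy} for each $s\in S$, we have $b_s=\beta_s\circ\sigma^{-1}-\beta_s$ with $\|\beta_s\|_\infty\leq C$.
\end{enumerate}
\end{proposition}

\begin{proof}
Set $\|\rho\|_\nu^2=\sum_s\nu(s)\|b_s\|_2^2$. By Lemma~\ref{lem:cover}\ref{it:together}, for each $x$ there is $h\in F$ with $\rho(x)=b_h(x)$. Each such $b_h$ is a sum of boundedly many functions of the form $b_s\circ g$. Therefore
\begin{equation}\label{eq:norms}
\|\rho\|_2\leq C\|\rho\|_\nu\qquad\text{and}\qquad\|\rho\|_\infty\leq C\max_s\|b_s\|_\infty.
\end{equation}
Also $\|\rho\|_\nu\leq C\|\rho\|_2$, and so $\|\cdot\|_\nu$ is an equivalent Hilbert norm on $L^2(\mu)$. Let $\rho$ minimize it subject to $\int\rho\,d\mu=1$. Comparing with the constant function gives $\|\rho\|_\nu\leq R$. Since $\|\rho\|_2\geq1$, the lower bound in~\ref{it:size} follows from~\eqref{eq:norms}.

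For $\psi\in L^2(\mu)$, adding $\psi\circ\sigma-\psi$ to $\rho$ preserves the constraint and adds $\psi\circ s-\psi$ to $b_s$. By minimality and the symmetry of $\nu$,
\[
0=\sum_s\nu(s)\langle b_s,\psi\circ s-\psi\rangle=-\sum_s\nu(s)\langle b_{s^{-1}}+b_s,\psi\rangle=-2\Bigl\langle\sum_s\nu(s)b_s,\psi\Bigr\rangle.
\]
This proves~\ref{it:mean}.

We turn to the upper bound in~\ref{it:size}. Note that $\theta_x(s\cdot i)-\theta_x(i)=b_s(\sigma^ix)$. For a set $I\subset\Z$ that differs from $(-\infty,0]$ by a finite set, define the current leaving $I$ to be
\[
J(x,I)=\sum_{i\in I}\ \sum_{s\colon s\cdot i\notin I}\nu(s)\bigl(\theta_x(s\cdot i)-\theta_x(i)\bigr).
\]
By the symmetry of $\nu$, adding a point $i$ to $I$ changes this by $\sum_s\nu(s)b_s(\sigma^ix)$. Thus by~\ref{it:mean}, for almost every $x$ the current does not depend on $I$. It is then a $\sigma$-invariant function of $x$, and by ergodicity it equals a constant $J$. Taking $I=(-\infty,0]$ and integrating, we obtain $|J|\leq R\|\rho\|_\nu\leq R^2$.

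By the ergodic theorem, $\theta_x(i)/i\to1$ as $i\to\pm\infty$ for almost every $x$. Hence we may take $I=\{i\colon\theta_x(i)\leq0\}$, and for this set every term of $J(x,I)$ is positive. If $b_s(x)>0$, then $\nu(s)b_s(x)$ is one of these terms, and so $b_s(x)\leq R^2/\nu(s)$. Since $b_s=-b_{s^{-1}}\circ s$, it follows that $\|b_s\|_\infty\leq R^2/\nu(s)$. By~\eqref{eq:norms}, we also have $\|\rho\|_\infty\leq C$.

To prove~\ref{it:cobdy}, fix $s$. Set $a_i(x)=1$ if $0\leq i<k_s(x)$, set $a_i(x)=-1$ if $k_s(x)\leq i<0$, and set $a_i(x)=0$ otherwise. With $e_i=(a_i\circ\sigma^{-i})\rho$, we have $b_s=\sum_{|i|\leq R}e_i\circ\sigma^i$. Furthermore,
\[
\sum_ia_i(\sigma^{-i}x)=|\{j\leq0\colon s\cdot j>0\}|-|\{j>0\colon s\cdot j\leq0\}|=0
\]
by Lemma~\ref{lem:cover}\ref{it:flux}. Therefore $b_s=\sum_{|i|\leq R}(e_i\circ\sigma^i-e_i)$. Each summand telescopes to an expression $\beta\circ\sigma^{-1}-\beta$ with $\|\beta\|_\infty\leq R\|\rho\|_\infty$.
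\end{proof}

\subsection{Moving two points independently}\label{sec:two-point}
We now work on $X_n\times X_n$ with the measure $m=\mu\times\mu$, letting words in $S$ act diagonally. Set
\[
T=\sigma\times\sigma\qquad\text{and}\qquad\sigma_1=\sigma\times\mathrm{Id}.
\]
The operator $Qf=\sum_s\nu(s)f\circ s$ is a self-adjoint contraction of $L^2(m)$. Define
\[
\CD(f)=\langle f,(1-Q)f\rangle=\frac12\sum_s\nu(s)\|f\circ s-f\|_2^2\qquad\text{and}\qquad G_t=\sum_{j=0}^{t-1}Q^j.
\]
For $u\in[-1,1]$, the sum $\gamma(u)=\sum_{j<t}u^j$ lies in $[0,t]$ and satisfies $(1-u)\gamma(u)\leq2$. By the spectral theorem,
\begin{equation}\label{eq:green}
0\leq G_t\leq t\qquad\text{and}\qquad\CD(G_tf)\leq2\langle f,G_tf\rangle.
\end{equation}

\begin{proposition}\label{prop:two-point}
If $B\in L^\infty(m)$ and $\xi=B\circ\sigma_1^{-1}-B$, then for all $t\geq1$,
\[
\langle\xi,G_t\xi\rangle\leq C\|B\|_\infty^2\,\CE_\mu(\lceil\sqrt t\,\rceil).
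\]
\end{proposition}

\begin{proof}
Assume that $\|B\|_\infty\leq1$, and set $p=\lceil\sqrt t\,\rceil$. For a pair $z=(x,x')$, let $d(z)\in\{0,1,\dots,\infty\}$ be the least $j\geq0$ such that $T^jz$ is separated. We claim that
\begin{equation}\label{eq:tail}
m(d\geq\ell)\leq2\kappa_\mu(\ell)\qquad\text{for all }\ell\geq1.
\end{equation}
If $d(z)\geq\ell$, then for each $0\leq j<\ell$ the word $x'[j,j+r]$ equals either $x[j,j+r]$ or $x[j+1,j+r+1]$. If one of these alternatives held at $j$ and the other at $j+1$, then $x(i)=x'(i)=x(i+1)$ for all $j+1\leq i\leq j+r$. This is impossible, as $X_n$ has no constant word of length $r+1$. Thus the same alternative holds for all $j<\ell$, and $x'$ agrees with either $x$ or $\sigma x$ on $[0,\ell-1]$. The claim follows.

Write $\xi=\xi_1+\xi_2$, where $\xi_i=B_i\circ\sigma_1^{-1}-B_i$ with $B_1=B\one_{\{d<p\}}$ and $B_2=B\one_{\{d\geq p\}}$. Using~\eqref{eq:green}, \eqref{eq:tail}, and~\eqref{eq:easy},
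\begin{equation}\label{eq:xi2}
\langle\xi_2,G_t\xi_2\rangle\leq t\|\xi_2\|_2^2\leq8p^2\kappa_\mu(p)\leq16\,\CE_\mu(p).
\end{equation}

To treat $\xi_1$, take $f\in L^2(m)$ and set $\nabla f=f\circ T-f$. Let $\Delta f$ equal $f\circ\sigma_1-f$ on separated pairs and $0$ elsewhere. By parts~\ref{it:together} and~\ref{it:apart} of Lemma~\ref{lem:cover}, both $|\nabla f|$ and $|\Delta f|$ are bounded pointwise by $\max_{h\in F}|f\circ h-f|$. As the words in $F$ have bounded length, the function
\[
\Phi=|\nabla f|+|\nabla f|\circ\sigma_1+|\Delta f|
\]
satisfies $\|\Phi\|_2^2\leq C\,\CD(f)$.

Suppose that $d(z)<p$. We pass from $z$ to $\sigma_1z$ by moving both points forward until they are separated, moving only the first point, and then moving both points back. This gives
\[
f(\sigma_1z)-f(z)=\sum_{j<d(z)}\nabla f(T^jz)+\Delta f(T^{d(z)}z)-\sum_{j<d(z)}\nabla f(\sigma_1T^jz),
\]
and so $|f(\sigma_1z)-f(z)|\leq\sum_{j=0}^{d(z)}\Phi(T^jz)$. Since $m$ is invariant under $T$ and $\sigma_1$,
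\[
|\langle\xi_1,f\rangle|=|\langle B_1,f\circ\sigma_1-f\rangle|\leq\int W\Phi\,dm,
\]
where $W(z)$ is the number of $j\geq0$ such that $j\leq d(T^{-j}z)<p$.

We have $W\leq p$. If $\ell\geq1$ and $W(z)\geq\ell+1$, then $d(T^{-j}z)\geq j$ for some $j\geq\ell$, and hence $d(T^{-\ell}z)\geq\ell$. By~\eqref{eq:tail} and~\eqref{eq:easy},
\[
\|W\|_2^2=\sum_{\ell=0}^{p-1}(2\ell+1)\,m(W\geq\ell+1)\leq1+6\,\CE_\mu(p)\leq C\,\CE_\mu(p).
\]
Thus $\langle\xi_1,f\rangle^2\leq C\,\CE_\mu(p)\,\CD(f)$ for every $f\in L^2(m)$. Taking $f=G_t\xi_1$ and applying~\eqref{eq:green}, we conclude that
\begin{equation}\label{eq:xi1}
\langle\xi_1,G_t\xi_1\rangle\leq C\,\CE_\mu(p).
\end{equation}
As $G_t\geq0$, we have $\langle\xi,G_t\xi\rangle\leq2\langle\xi_1,G_t\xi_1\rangle+2\langle\xi_2,G_t\xi_2\rangle$. The statement follows from~\eqref{eq:xi2} and~\eqref{eq:xi1}.
\end{proof}

We combine the two propositions to prove the main inequality.

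\begin{proof}[Proof of Theorem~\ref{th:main}]
Set $N=\max\{n_0,2R+1\}$ and $n=Nt$. Choose $\rho$ as in Proposition~\ref{prop:harmonic}, take $s_0\in S$ with $\|b_{s_0}\|_2\geq c$, and set $v=b_{s_0}$. Letting the word $g_t=s_t\cdots s_1$ act on $X_n$, define
\[
Z=\int v\,b_{g_t}\,d\mu=\sum_{j=1}^tD_j,\qquad\text{where }D_j=\int v\cdot(b_{s_j}\circ g_{j-1})\,d\mu.
\]
The function $b_{g_t}$ is determined by the cocycle of $g_t$ on $X_n$. By Lemma~\ref{lem:cover}\ref{it:determined}, it follows that $Z$ only depends on $g_t$ as an element of $[[X]]$.

By Proposition~\ref{prop:harmonic}\ref{it:mean}, each $D_j$ has mean zero given $s_1,\dots,s_{j-1}$. Therefore the $D_j$ are orthogonal, and
\begin{equation}\label{eq:signal}
\E[D_1Z]=\E[D_1^2]=\sum_s\nu(s)\langle v,b_s\rangle^2\geq\nu(s_0)\|v\|_2^4\geq c.
\end{equation}
Writing $D_j^2$ as an integral over $X_n\times X_n$ gives
\[
\E[D_j^2]=\sum_s\nu(s)\bigl\langle v\otimes v,\,Q^{j-1}(b_s\otimes b_s)\bigr\rangle,
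\]
and so
\[
\E[Z^2]=\sum_s\nu(s)\bigl\langle b_{s_0}\otimes b_{s_0},\,G_t(b_s\otimes b_s)\bigr\rangle.
\]
By Proposition~\ref{prop:harmonic}, for every $s\in S$ we have $b_s\otimes b_s=B\circ\sigma_1^{-1}-B$ with $B=\beta_s\otimes b_s$ and $\|B\|_\infty\leq C$. Applying Cauchy--Schwarz to the nonnegative form defined by $G_t$, and then Proposition~\ref{prop:two-point}, we obtain
\begin{equation}\label{eq:noise}
\E[Z^2]\leq C\,\CE_\mu(\lceil\sqrt t\,\rceil).
\end{equation}
Finally, $D_1$ is a function of $s_1$ with mean zero and $|D_1|\leq C$. The inequality in the theorem follows from Lemma~\ref{lem:information}, \eqref{eq:signal}, and~\eqref{eq:noise}.

An ergodic measure on $X$ is an ergodic measure on every term of the cover. If $\CE_\mu$ is bounded for such a measure, then $H_t\geq ct$ for some $c>0$ and all $t$, and so $\nu$ is not Liouville.
\end{proof}

\subsection{Stable runs in the cover}
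The measure in Theorem~\ref{th:main} need not be supported on $X$. This is useful for the language stable shifts of~\cite{CK}, whose covers are constant along arbitrarily long runs.

\begin{corollary}
For every $n$ there is $E_n<\infty$, depending only on $X_n$, such that $H_t\geq ct/E_n$ whenever $X_n\subseteq X_{Nt}$. Here $c$ and $N$ are the constants of Theorem~\ref{th:main}.
\end{corollary}

\begin{proof}
Since $X$ is infinite and minimal, $X_n$ is an infinite irreducible shift of finite type. Its Parry measure $\mu_n$ is ergodic, and the measures of its cylinders decay exponentially~\cite{parry}. Thus $E_n=\sum_\ell\ell\,\kappa_{\mu_n}(\ell)$ is finite. Apply Theorem~\ref{th:main} with $\mu_n$ at each of the times $1,\dots,t$, and sum.
\end{proof}

Thus the entropy grows linearly throughout a run, at a rate whose lower bound does not depend on the length of the run.

\section{Periodic points in the cover}

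\subsection{Least periods and the Liouville property}
We first check that short returns of a word produce short periodic orbits in the cover.

\begin{lemma}\label{lem:period}
For every $n$, we have $q_X(n)\leq P_X(n)$. Moreover, $\kappa_\mu(n)\leq1/q_X(n)$ for every invariant measure $\mu$ on $X$.
\end{lemma}

\begin{proof}
Suppose that a word $w$ of length $n$ occurs in $x\in X$ at the positions $0$ and $q>0$. The periodic point obtained by repeating $x[0,q-1]$ agrees with $x$ on $[0,q+n-1]$, and so it lies in $X_n$. Hence $q\geq q_X(n)$. Among any $P_X(n)+1$ consecutive positions some word of length $n$ occurs twice, which gives the first statement. It also follows that the sets $\sigma^{-i}([w]\cap X)$ with $0\leq i<q_X(n)$ are disjoint. Thus $\mu([w])\leq1/q_X(n)$, which gives the second.
\end{proof}

Applying Theorem~\ref{th:main} to any ergodic measure on $X$, we obtain
\begin{equation}\label{eq:periods}
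H_t-H_{t-1}\geq c\,\Biggl(\sum_{\ell=1}^{\lceil\sqrt t\,\rceil}\frac{\ell}{q_X(\ell)}\Biggr)^{-1}.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:periodic}]
The right side of~\eqref{eq:periods} is bounded away from zero, and so $H_t/t$ does not tend to zero.
\end{proof}

\subsection{Construction of minimal subshifts whose least periods match their complexity}
Fix integers $(j_k)_{k\geq0}$ with $j_0=0$ and $j_{k+1}-j_k\in\{0,1\}$, and set
\[
M_k=2^{k+1}3^{j_k+1}.
\]
Let $\Z_2$ and $\Z_3$ denote the $2$-adic and $3$-adic integers. Write $\operatorname{val}$ for the $2$-adic valuation, and $\operatorname{dig}_j(y)$ for the coefficient of $3^j$ in $y\in\Z_3$. For $z=(z_2,z_3)\in\Z_2\times\Z_3$ with $z_2\notin\Z$, define $x_z\in(\{0,1\}\times\{0,1,2\})^\Z$ by
\[
x_z(i)=\bigl(\ell\bmod2,\ \operatorname{dig}_{j_\ell}(i+z_3)\bigr),\qquad\text{where }\ell=\operatorname{val}(i+z_2).
\]
Note that $\sigma x_z=x_{z+(1,1)}$. Let $X$ be the closure of the set of all $x_z$. We identify the pair $(z_2\bmod2^{k+1},\,z_3\bmod3^{j_k+1})$ with an element of $\Z/M_k\Z$, and call it the {\em $k$-phase} of $z$.

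\begin{proposition}\label{prop:example}
The subshift $X$ is infinite and minimal, and for all $k\geq0$,
\[
P_X(2^{k+1})\leq6M_k\qquad\text{and}\qquad q_X(2^{k+2}+1)\geq M_k.
\]
\end{proposition}

\begin{proof}
If $\operatorname{val}(i+z_2)\leq k$, then $x_z(i)$ is determined by $i$ and the $k$-phase of $z$. Thus a word occurring in some $x_z$ occurs in every $x_{z'}$ along an arithmetic progression of difference $M_k$, for a value of $k$ that does not depend on $z'$. It follows that $X$ is minimal. An interval of length $2^{k+1}$ contains exactly one position with $\operatorname{val}(i+z_2)>k$. This position is determined by the $k$-phase and there are six possible letters for it, which gives the bound on $P_X$.

We claim that $x_z[0,2^{k+2}-1]$ determines the $k$-phase of $z$. Suppose that $x_z$ and $x_{z'}$ agree on this interval. If $\operatorname{val}(z_2-z_2')=\ell\leq k$, choose $0\leq i<2^{\ell+2}$ with $\operatorname{val}(i+z_2')=\ell+1$. Then $\operatorname{val}(i+z_2)=\ell$, and so $x_z(i)\neq x_{z'}(i)$, a contradiction. Therefore $z_2\equiv z_2'\pmod{2^{k+1}}$. For each $\ell\leq k$, there is now a position $i$ in the interval with $\operatorname{val}(i+z_2)=\operatorname{val}(i+z_2')=\ell$, and at this position
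\[
\operatorname{dig}_{j_\ell}(i+z_3)=\operatorname{dig}_{j_\ell}(i+z_3').
\]
Since $j_0=0$ and $j_\ell\leq j_{\ell-1}+1$, induction on $\ell$ shows that $z_3\equiv z_3'\pmod{3^{j_\ell+1}}$. This proves the claim.

Thus every word in $\CL_{2^{k+2}}(X)$ has a well defined phase in $\Z/M_k\Z$. In a point of $X_{2^{k+2}+1}$, the phases of consecutive subwords of this length differ by $1$. Every period of such a point is therefore a multiple of $M_k$. In particular $q_X(n)\to\infty$, and so $X$ is infinite.
\end{proof}

Both $q_X$ and $P_X$ are nondecreasing, $q_X\leq P_X$, and $M_{k+1}\leq6M_k$. Hence $q_X(n)$ and $P_X(n)$ are both comparable to $M_{\lfloor\log_2n\rfloor}$. Given $1\leq\alpha\leq2$ and $\beta\geq0$, the sequence
\[
(\alpha-1)k\log_32+\beta\log_3(k+1)
\]
is nondecreasing, and its increments are less than $1$ for large $k$. We can therefore choose $(j_k)$ within a bounded distance of it. The resulting minimal subshift satisfies
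\begin{equation}\label{eq:realize}
q_X(n)\asymp P_X(n)\asymp n^\alpha(\log n)^\beta\qquad\text{for }n\geq2.
\end{equation}

\begin{proof}[Proof of Theorem~\ref{th:threshold}]
Take $\alpha=2$ and $\beta=1+\varepsilon$ in~\eqref{eq:realize}. Then $\sum_nn/q_X(n)<\infty$, and Theorem~\ref{th:periodic} applies.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:exponent}]
By~\eqref{eq:periods}, we have $H_t-H_{t-1}\geq c\,t^{\alpha/2-1}$, and summing gives the lower bound. The upper bound follows from Theorem~\ref{th:MB}. Examples are given by~\eqref{eq:realize} with $\beta=0$.
\end{proof}

\subsection{Products of Sturmian shifts}\label{sec:sturmian}
The failure of the Liouville property does not depend on a special construction. Let $\omega_1,\dots,\omega_d$ be badly approximable numbers such that $1,\omega_1,\dots,\omega_d$ are rationally independent, and let $X$ be the product of the Sturmian shifts with these slopes. For example, one can take the fractional parts of the square roots of distinct primes. Then $P_X(n)=(n+1)^d$.

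The points coding orbits of the rotation by $(\omega_1,\dots,\omega_d)$ that avoid the discontinuities are dense in $X$. As this rotation is minimal and ergodic, $X$ is minimal and the product $\mu$ of the invariant measures is ergodic. By the three distance theorem, each cylinder of length $n$ in a Sturmian shift of badly approximable slope has measure $O(1/n)$ (see~\cite{berthe}). Hence $\kappa_\mu(n)=O(n^{-d})$, and Theorem~\ref{th:main} gives the following.

\begin{corollary}
Let $\nu$ be a step measure for such a product. If $d=1$, then $H_t\geq c\sqrt t$. If $d=2$, then $H_t\geq ct/\log t$ for $t\geq2$. If $d\geq3$, then $\nu$ is not Liouville.
\end{corollary}

For $d=1$, the Liouville property holds by Theorem~\ref{th:MB}. The case $d=2$ lies in the range that we leave open.

\end{document}
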